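\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{void}[prop]{}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\UU{\mathbb U}
\def\tC{\hat{\mathcal C}}
\def\Cone{\operatorname{Cone}}
\def\bd{\mathbf d}
\def\bY{\mathbf Y}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\cU{\mathcal U}
\def\hast{\mathbin{\hat{\ast}}}

\title[Directional cones of hyperbolic groups]{Directional asymptotic cones of hyperbolic and relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the directional asymptotic cone, for the bi-invariant word metric, of a group which is hyperbolic relative to virtually polycyclic subgroups. It is a completed free product of finite dimensional normed spaces. In particular, all non-elementary hyperbolic groups have the same directional cone. For free groups the computation proves a conjecture of K\k{e}dra and Libman. In contrast, we construct finitely generated groups whose directional and ultrafilter cones depend on the scale or fail to be simply connected.
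\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical context}
Calegari and Zhuang \cite{CZ} observed that an asymptotic cone $\Cone_\omega(G,\bd)$ of a group with a bi-invariant metric is again a group. These groups are hard to describe. For example, K\k{e}dra, Libman and Nie \cite{KLN} recently found torsion in the cones of free groups.

K\k{e}dra and Libman \cite{KL} introduced a smaller group, the \emph{directional asymptotic cone} $\tC(G,T)$. It involves no ultrafilter, only an unbounded \emph{scaling set} $T\subseteq(0,\infty)$. They call $G$ \emph{independent of scaling} if shrinking $T$ always induces an isometry of cones. They proved this for groups with locally bounded commutators, whose cones are abelian, and, using a theorem of Jaspars \cite{J}, for free groups. They also found a dense free product of lines in the directional cone of a free group, and conjectured that the cone is its natural completion. To our knowledge, the conjecture has remained open and no non-abelian directional cone has been computed.

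\subsection{Computation of directional cones}
In this paper a \emph{word norm} is always conjugation-invariant: $\|g\|$ is the least number of conjugates of elements of $S^{\pm1}$ with product $g$. The normally generating set $S$ is finite unless we say otherwise. The \emph{stable length} is $\tau(g)=\lim\|g^n\|/n$.

A free product of normed vector spaces has a natural conjugation-invariant norm. We denote its completion by $\hast$; see Paragraph \ref{par:free}. Let $\UU$ be the completed free product of a countably infinite family of lines.

\begin{theorem}\label{T:hyp}
Let $G$ be a finitely generated group with a word norm. Suppose that $G$ is not virtually cyclic and is hyperbolic relative to proper virtually polycyclic subgroups $P_1,\dots,P_n$, where $n\geq0$. Then for every scaling set $T$ there is an isometric isomorphism
\[
\tC(G,T)\cong H_1(P_1;\RR)\hast\cdots\hast H_1(P_n;\RR)\hast\UU ,
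\]
where $H_1(P_i;\RR)$ is normed by the stable length in $G$. In particular, $\tC(G,T)\cong\UU$ for every non-elementary hyperbolic group $G$.
\end{theorem}

This applies, for instance, to non-abelian limit groups and to fundamental groups of finite volume hyperbolic manifolds. The isomorphism is explicit, and for free groups of any rank it gives the conjecture stated in \cite[Section 11]{KL}.

\begin{theorem}\label{T:free}
Equip the free group $F(A)$ on an arbitrary set $A$ with the word norm associated with $A$. Let $\Theta$ represent the non-trivial elements which are not proper powers, up to conjugation and inversion. Then for every $T$ the canonical homomorphism
\[
\hat\xi_\Theta\colon\widehat{F_\RR(\Theta;\tau)}=\hast_{\theta\in\Theta}\,\bigl(\RR,\tau(\theta)|\cdot|\bigr)\longrightarrow\tC(F(A),T)
\]
is an isometric isomorphism.
\end{theorem}

Part of the computation holds for a much larger class, which includes mapping class groups of closed surfaces of genus at least two and the groups $\operatorname{Out}(F_n)$ with $n\geq2$.

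\begin{theorem}\label{T:acyl}
Let $G$ be an acylindrically hyperbolic group, normally generated by a finite set and equipped with the word norm. Then $\tC(G,T)$ contains an isometrically embedded subgroup $\UU$, onto which it retracts by a $1$-Lipschitz homomorphism.
\end{theorem}

\subsection{Relation to the ultrafilter cone}
There is a natural $1$-Lipschitz homomorphism $\rho\colon\tC(G,T)\to\Cone_\omega(G,\bd)$ for every scaling sequence $\bd$ in $T$. All these maps are injective exactly when $G$ is independent of scaling \cite[Section 9]{KL}. For free groups, \cite{KL} leaves open whether they are isometries.

\begin{theorem}\label{T:rho}
\begin{enumerate}
\item The groups in Theorems \ref{T:hyp} and \ref{T:free} are independent of scaling, and $\rho$ is injective for them. In Theorem \ref{T:acyl}, $\rho$ is injective on $\UU$.
\item For non-abelian free groups and for the groups in Theorem \ref{T:acyl}, $\rho$ is not a topological embedding. For the groups in Theorem \ref{T:hyp} its image is not closed.
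\end{enumerate}
\end{theorem}

In Section \ref{S:examples} we deduce these four theorems from one general statement, Theorem \ref{T:main}.

\subsection{Topological and algebraic properties}
Three further questions are raised in the introduction of \cite{KL}. Is every group independent of scaling? Are the ultrafilter cones of finitely generated groups with word norms contractible? Can an ultrafilter cone of a bi-invariant metric depend on the ultrafilter? We answer them in Section \ref{S:counter}.

\begin{theorem}\label{T:counter}
There are a $4$-generated group $G$ and a $4$-generated central extension $\tilde G$ of $G$, both with word norms, such that the following hold.
\begin{enumerate}
\item $G$ is not independent of scaling.
\item Some directional cone $\tC(G,T)$ and some ultrafilter cone of $G$ are not simply connected.
\item For the scaling sequence $d_n=n$, the centre of $\Cone_\omega(\tilde G,\bd)$ is trivial for one ultrafilter and has order two for another.
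\end{enumerate}
\end{theorem}

The group $G$ is a free product with a factor $\ZZ$. Hence Theorem \ref{T:rho}(a) fails for arbitrary peripheral subgroups. Part (b) shows that the contractibility theorem of \cite[Section 6]{KL}, proved there for ample scaling sets, does not extend to all scaling sets. Our presentations are infinite, and we do not know of finitely presented examples.

\subsection{The method and its relation to earlier constructions}
It is shown in \cite{KL} that $\hat\xi_\Theta$ is a metric quotient and is injective on the uncompleted free product. The issue is injectivity on the completion. By Theorem \ref{T:rho}(b), it cannot come from a uniform lower bound for norms in the ultrafilter cone. Instead we approximate the coordinate projections of the free product by homomorphisms which factor through a subgroup of an ultrafilter cone. They are built from cut-off functions in Section \ref{S:cut}, and they are uniformly Lipschitz on the free product.

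Section \ref{S:cut} relies on the cancellation norm of \cite{BGKM}. Section \ref{S:quasi} gives a non-commutative version of the extension of quasimorphisms by Hull and Osin \cite{HO}, based on the projections of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}. In Section \ref{S:counter} we borrow two ideas from the study of ordinary word metrics: sparse relators from Thomas and Velickovic \cite{TV}, and central extensions from Olshanskii, Osin and Sapir \cite{OOS}. We also use a substitution of syllables in the manner of Rolli \cite{R}.

\section{Conjugation-invariant norms and their cones}\label{S:prelim}

\begin{void}[Norms]
A \textbf{normed group} is a group with a conjugation-invariant norm. Its metric $d(g,h)=\|g^{-1}h\|$ satisfies
\begin{equation}\label{E:prod}
d(g_1\cdots g_k,h_1\cdots h_k)\leq\sum_l d(g_l,h_l).
\end{equation}
A partition of a finite ordered set is \textbf{non-crossing} if there are no $l_1<l_2<l_3<l_4$ with $l_1,l_3$ in one part and $l_2,l_4$ in another. Such a partition has a part consisting of consecutive elements. By induction, summing over the parts $P$ of a non-crossing partition of $\{1,\dots,k\}$,
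\begin{equation}\label{E:noncross}
\|g_1\cdots g_k\|\leq\sum_P\Bigl\|\prod_{l\in P}g_l\Bigr\|.
\end{equation}
An epimorphism is a \textbf{metric quotient} if the norm of each element is the infimum of the norms of its preimages.
\end{void}

\begin{void}[Completed free products]\label{par:free}
Let $V_i$, $i\in I$, be finite dimensional real vector spaces with seminorms. For $x\in\ast_iV_i$ let $\|x\|$ be the infimum of $\sum\|v_l\|$ over all expressions of $x$ as a product of conjugates of elements $v_l\in\bigcup_i V_i$. Let $\cF=\hast_{i\in I}V_i$ be the Hausdorff completion.

Any $C$-Lipschitz homomorphisms from the $V_i$ to a complete normed group have a unique continuous homomorphic extension to $\cF$, and it is $C$-Lipschitz. It follows that $V_i\to\cF$ preserves the seminorm. It also follows that for $J\subseteq I$ the group $\cF_J=\hast_{i\in J}V_i$ embeds isometrically in $\cF$, with a $1$-Lipschitz retraction $r_J$ killing the other factors. By density of the free product, $r_J(x)\to x$ as $J$ runs through the finite subsets of $I$.
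\end{void}

\begin{void}[Cones]
Let $G$ be a normed group and $T$ a scaling set. Put $\cU(G)=\hast_{g\in G}\RR$. The elements of the factor indexed by $g$ are written $\bar g(r)$ and have norm $|r|\,\|g\|$. We use only the following facts from \cite[Sections 4--6 and 9]{KL}.
\begin{enumerate}[label=(C\arabic*)]
\item $\tC(G,T)$ is a complete normed group and a length space. Its elements are classes $[f]$ of certain functions $f\colon T\to G$, multiplied pointwise. We have $\limsup_{t\in T}\|f(t)\|/t\leq\|[f]\|$, and $[f]=1$ if and only if this upper limit is zero.
\item There is a metric quotient $\hat\pi\colon\cU(G)\to\tC(G,T)$ sending $\bar g(r)$ to the class $g[r]$ of $t\mapsto g^{\lfloor rt\rfloor}$.
\item Composition with a $1$-Lipschitz homomorphism, and restriction to a smaller scaling set, induce $1$-Lipschitz homomorphisms of directional cones.
\item If $d_n\in T$, $d_n\to\infty$, and $\omega$ is a non-principal ultrafilter, then $\rho[f]=\{f(d_n)\}$ defines a $1$-Lipschitz homomorphism to $\Cone_\omega(G,\bd)$.
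\end{enumerate}
Write $g\{r\}=\rho(g[r])$. By (C1), $g[r]$ depends only on $r$ and the conjugacy class of $g$, and $g^k[r]=g[kr]$. The same then holds for $g\{r\}$.
\end{void}

\begin{void}[Quasi-homomorphisms]\label{par:quasi}
A map $\Phi\colon G\to G'$ to a normed group is a \textbf{quasi-homomorphism} of defect at most $D$ if $\Phi(1)=1$, $\Phi(g^{-1})=\Phi(g)^{-1}$ and $d(\Phi(gh),\Phi(g)\Phi(h))\leq D$ for all $g,h$. Suppose that $G$ has the word norm associated with a possibly infinite set $S$, and that $\|\Phi(s)\|\leq B$ on $S$. Then $\|\Phi(us^{\pm1}u^{-1})\|\leq B+2D$, so
\[
\|\Phi(g)\|\leq(B+3D)\|g\|.
\]
Hence $\Phi$ induces a Lipschitz homomorphism $\Phi_*$ of ultrafilter cones.
\end{void}

\begin{void}[Subgroups with bounded commutators]\label{par:VH}
Let $H$ be a finitely generated subgroup of a normed group $G$. Let $\Lambda_H$ be its abelianisation modulo torsion, let $\dot h\in\Lambda_H$ be the image of $h$, and put $V_H=\Lambda_H\otimes\RR=H_1(H;\RR)$.

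Suppose that $[H,H]$ is bounded in $G$. Then $(hh')^m$ stays at bounded distance from $h^mh'^m$. So $\tau$ is subadditive on $H$, and it induces a seminorm on $V_H$. By (C1) the elements $h[r]$ commute and depend additively on both $h$ and $r$. This gives a homomorphism
\[
j_H\colon V_H\to\tC(G,T),\qquad j_H(r\dot h)=h[r].
\]
We have $\|h[r]\|=\|h^k[r/k]\|\leq|r|\,\|h^k\|/k$ for every $k\geq1$, so $\|h[r]\|\leq|r|\tau(h)$. Applied to a basis of $\Lambda_H$, this shows that $j_H$ is continuous for the usual topology. The vectors $r\dot h$ are dense, so $j_H$ is $1$-Lipschitz.
\end{void}

\begin{lemma}\label{L:poly}
The commutator subgroup of a virtually polycyclic group is bounded in every conjugation-invariant norm.
\end{lemma}

\begin{proof}
See Appendix \ref{A:poly}.
\end{proof}

\section{Cones of free products of abelian groups}\label{S:cut}

\noindent\textbf{Running assumptions:}
$\Gamma=\ast_{i\in I}\Lambda_i$ is a free product of free abelian groups of finite rank. Each has a basis, and $\Gamma$ has the word norm associated with the union of these bases, which may be infinite. We fix $\omega$ and $\bd$ and write $\Gamma_\omega=\Cone_\omega(\Gamma,\bd)$.

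\medskip
The retraction $a_i\colon\Gamma\to\Lambda_i$ is $1$-Lipschitz, and the norm restricts to the $\ell^1$-norm $|\cdot|$ on $\Lambda_i$. Thus $\Gamma_\omega$ contains $\Lambda_i^\RR=\Lambda_i\otimes\RR$ with its $\ell^1$-norm. We also write $a_i\colon\Gamma_\omega\to\Lambda_i^\RR$ for the induced retraction.

Let $\cL\subseteq\Gamma_\omega$ be the closure of the set of all $g\{r\}$, where $g\in\Gamma$ and $r\in\RR$. Let $\cA$ be the closed subgroup generated by $\cL$. We will construct homomorphisms on $\cA$. The point of the first lemma is that the number of intervals does not depend on the length of the word.

\begin{lemma}\label{L:cut}
Let $W=W_1\cdots W_k$ be a word in the generators of $\Gamma$ and their inverses. One can cut each $W_l$ into at most $2^k$ intervals, find a non-crossing partition of the set of all these intervals, and assign numbers $c(P)\geq0$ with sum $\|W\|$ to its parts, so that each part $P=\{I_1<\dots<I_m\}$ is of one of two kinds.
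\begin{enumerate}
\item $m\leq2$ and $\|I_1\cdots I_m\|\leq c(P)$.
\item There are $v_1,\dots,v_m$ in a single factor $\Lambda_i$ occurring in $W$ such that $v_1\cdots v_m=1$ and $\sum_l d(I_l,v_l)\leq c(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{A:cut}.
\end{proof}

\begin{prop}\label{P:extend}
Let $Q$ be a complete normed group and $f\colon\Gamma_\omega\to Q$ an $L$-Lipschitz map. Suppose that $r\mapsto f(g\{r\})$ is a homomorphism for every $g\in\Gamma$, and that $f$ is a homomorphism on every $\Lambda_i^\RR$. Then $f|_\cL$ extends to an $L$-Lipschitz homomorphism $\cA\to Q$.
\end{prop}

\begin{proof}
We claim that for any $x_l=g_l\{r_l\}$,
\begin{equation}\label{E:mult}
\|f(x_1)\cdots f(x_k)\|\leq L\,\|x_1\cdots x_k\|.
\end{equation}
This implies that $x_1\cdots x_k\mapsto f(x_1)\cdots f(x_k)$ is a well defined $L$-Lipschitz homomorphism on a dense subgroup of $\cA$. Its continuous extension agrees with $f$ on $\cL$, as required.

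To prove the claim we may assume that $g_l\neq1$ and $r_l>0$. Represent $g_l$ by a word $w_l$. For each $n$ apply Lemma \ref{L:cut} with $W_l=w_l^{\lfloor r_ld_n\rfloor}$. There are finitely many possibilities for the numbers of intervals, the partition, the kinds of the parts and the factors used in (b). So these data are constant for $\omega$-almost all $n$.

An interval of length $N$ in a power of $w_l$ is at bounded distance from $g_l^{\lfloor N/|w_l|\rfloor}$, where $|w_l|$ is the length of $w_l$. Hence each interval of $W_l$ converges along $\omega$ to some $g_l\{s\}$, and these parameters $s$ add up to $r_l$. By the hypothesis on $f$, the product $f(x_1)\cdots f(x_k)$ equals the ordered product of the $f(y)$ over all limits $y$ of intervals.

Let $\bar c(P)=\lim_\omega c(P)/d_n$, so that $\sum_P\bar c(P)=\|x_1\cdots x_k\|$. Let $y_1,\dots,y_m$ be the limits of the intervals in $P$. By \eqref{E:noncross} it suffices to show that $\|f(y_1)\cdots f(y_m)\|\leq L\bar c(P)$.

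In case (a), putting $y_2=1$ if $m=1$, we have
\[
\|f(y_1)f(y_2)\|=d(f(y_1^{-1}),f(y_2))\leq L\|y_1y_2\|\leq L\bar c(P).
\]
In case (b) the $v_l$ have norm $O(d_n)$. They converge to elements $\bar v_l\in\Lambda_i^\RR$ with trivial product. Then $f(\bar v_1)\cdots f(\bar v_m)=1$, and \eqref{E:prod} gives
\[
\|f(y_1)\cdots f(y_m)\|\leq L\sum_ld(y_l,\bar v_l)\leq L\bar c(P).\qedhere
\]
\end{proof}

\begin{cor}\label{C:cutoff}
Let $J\subseteq I$ be finite. There are Lipschitz homomorphisms $f_\lambda\colon\cA\to\hast_{i\in J}\Lambda_i^\RR$, for $\lambda\geq1$, such that for every $x\in\cL$:
\begin{enumerate}
\item $\|f_\lambda(x)\|\leq\|x\|$;
\item if $x\in\bigcup_{i\in J}\Lambda_i^\RR$ then $f_\lambda(x)=x$;
\item otherwise $f_\lambda(x)=1$ for all sufficiently large $\lambda$.
\end{enumerate}
\end{cor}

\begin{proof}
For a vector $v$ and $t\geq0$, put $\sigma(v,t)=(1-t/|v|)v$ if $|v|>t$, and $\sigma(v,t)=0$ otherwise. Then $v-\sigma(v,t)$ is the radial retraction onto the ball of radius $t$, which is $2$-Lipschitz in $v$. Therefore
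\[
|\sigma(v,t)-\sigma(v',t')|\leq3|v-v'|+|t-t'|,\qquad\sigma(rv,|r|t)=r\sigma(v,t).
\]
For $x\in\Gamma_\omega$ put $\delta_i(x)=d(x,a_i(x))$ and
\[
f(x)=\prod_{i\in J}\sigma\bigl(a_i(x),\lambda\delta_i(x)\bigr).
\]
If $i'\neq i$ then $a_{i'}$ kills $a_i(x)$, so $|a_{i'}(x)|\leq\delta_i(x)$. Hence the $i$-th factor can be non-trivial only if $|a_i(x)|>|a_{i'}(x)|$ for all $i'\neq i$. So at most one factor is non-trivial. The map $f$ is Lipschitz and has properties (a)--(c). On each $\Lambda_i^\RR$ it is the identity or trivial.

For $g\in\Gamma$, the function $m\mapsto d(g^m,a_i(g)^m)$ on $\ZZ$ is even, and it is subadditive by \eqref{E:prod}. Fekete's lemma gives $\delta_i(g\{r\})=|r|\,\delta_i(g\{1\})$. Also $a_i(g\{r\})=r\,a_i(g)$. Thus $f(g\{r\})=r\cdot f(g\{1\})$, inside a single vector space. Let $f_\lambda$ be the extension given by Proposition \ref{P:extend}.
\end{proof}

\section{Quasi-homomorphisms from hyperbolically embedded subgroups}\label{S:quasi}

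Let $(H_i)_{i\in J}$ be subgroups of a group $G$, and let $X\subseteq G$. Let $\Delta$ be the Cayley graph of $G$ for the disjoint union $X\sqcup\bigsqcup_iH_i$. The \textbf{edges of a coset} $uH_i$ are the edges between its points with labels in the alphabet $H_i$.

The family is \textbf{hyperbolically embedded} in $(G,X)$ if $\Delta$ is connected and hyperbolic and the following holds \cite{DGO}. For all $i$ and $n$, only finitely many $h\in H_i$ are joined to $1$ by a path of length at most $n$ containing no edge of the coset $H_i$.

\medskip
\noindent\textbf{Running assumptions:}
$J$ is finite, the $H_i$ are finitely generated, and the family is hyperbolically embedded in $(G,X)$. We fix a basis of each $\Lambda_i=\Lambda_{H_i}$.

\begin{prop}\label{P:quasi}
There are a set $Z$ and a quasi-homomorphism
\[
\Phi\colon G\to\Gamma=\bigl(\ast_{i\in J}\Lambda_i\bigr)\ast F(Z)
\]
with the following properties.
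\begin{enumerate}
\item $\Phi(s)=1$ for all $s\in X$.
\item The distances $d(\Phi(h),\dot h)$, for $h\in H_i$ and $i\in J$, are bounded.
\item If $g$ is not conjugate into any $H_i$, then some Lipschitz endomorphism of $\Gamma$ is the identity on every $\Lambda_i$, $i\in J$, and kills $\Phi(g^m)$ for all $m\in\ZZ$.
\end{enumerate}
\end{prop}

Here $\Gamma$ is normed as in Section \ref{S:cut}, with one cyclic factor for each letter of $Z$. The element $\Phi(g)$ will record, in order, the large projections of the pair $(1,g)$ to cosets. The extra letters are needed for (c).

Let $\bY=\bigsqcup_iG/H_i$. Let $\bY^+=\bY\sqcup G$, where elements of $G$ are regarded as one-point sets.

\begin{lemma}\label{L:q}
There are $K\geq1$ and vectors $q_Y(A,B)\in\Lambda_i$, defined for $Y\in G/H_i$ and $A,B\in\bY^+\setminus\{Y\}$, such that:
\begin{enumerate}[label=\rm(Q\arabic*)]
\item $q_Y(A,B)+q_Y(B,C)=q_Y(A,C)$ and $q_{gY}(gA,gB)=q_Y(A,B)$.
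\item If $Y,Y'\in\bY$ and $|q_Y(A,Y')|>K$, then $q_{Y'}(A,Y)=0$.
\item For $x,y\in G$, only finitely many $Y$ satisfy $|q_Y(x,y)|>K$.
\item If $s\in X$ then $|q_Y(1,s)|\leq K$ for all $Y$. If $h\in H_i$ then $q_{H_i}(1,h)=\dot h$, and $|q_Y(1,h)|\leq K$ for all other $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each coset of $H_i$ the left-invariant word metric of a finite generating set of $H_i$. For $Y\in\bY^+$ let $\pi_Y(x)$ be the set of points of $Y$ nearest to $x$ in $\Delta$. Put $\pi_Y(A)=\bigcup_{x\in A}\pi_Y(x)$, and let $d_Y(A,B)$ be the diameter of $\pi_Y(A)\cup\pi_Y(B)$ in the metric of $Y$. It is zero if $Y$ is a point.

The isolated component lemma of \cite{DGO}, see \cite[Lemma 2.4]{HO}, gives a constant $\kappa\geq1$ with the following property. Suppose that a geodesic polygon in $\Delta$ has at most six sides, that one side is an edge of $Y$, and that the others contain no edge of $Y$. Then the ends of that edge are at distance at most $\kappa$ in $Y$. A geodesic from $x$ to a point of $\pi_Y(x)$ contains no edge of $Y$. Hence $d_Y(x,x')\leq\kappa$ whenever $x$ and $x'$ are joined by at most three consecutive geodesics containing no edge of $Y$.

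Two distinct points of $A\neq Y$ are joined by an edge of $A$, so $d_Y(A,A)\leq\kappa$. For the same reason, if $d_Y(A,B)>\kappa$ then every geodesic from a point of $A$ to a point of $B$ contains an edge of $Y$. For given $A,B$ this happens for only finitely many $Y$. When it happens, a geodesic from $x\in A$ to $p\in\pi_B(x)$ passes through some $y\in Y$, and $p\in\pi_B(y)$. Thus $\pi_B(A)\subseteq\pi_B(Y)$ and $d_B(A,Y)\leq\kappa$.

We have verified the projection axioms. By \cite[Theorem 4.1 and Lemma 4.13]{BBFS} there are equivariant non-empty sets $\pi'_Y(A)\subseteq Y$ whose associated diameters satisfy $d'_Y\leq d_Y+2\kappa$, and such that
\[
d'_Y(A,B)>11\kappa\ \Longrightarrow\ \pi'_B(A)=\pi'_B(Y).
\]
For $Y=uH_i$, let $m_Y(A)$ be the coordinatewise minimum of the image in $\Lambda_i$ of the finite set $u^{-1}\pi'_Y(A)$. Put $q_Y(A,B)=m_Y(B)-m_Y(A)$. This does not depend on $u$, and $|q_Y|\leq Cd'_Y$ for some constant $C\geq1$. Properties (Q1)--(Q3) hold with $K=11C\kappa$. In (Q4), the equality follows from equivariance. The inequalities hold because the two points are joined by an edge which is not an edge of $Y$.
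\end{proof}

For $x,y\in G$ let $\bY(x,y)$ be the finite set of $Y\in\bY$ with $|q_Y(x,y)|>2K$. For distinct $Y,Y'$ in it, write $Y<Y'$ if $q_{Y'}(x,Y)=0$. Note that this condition does not involve $y$. The next lemma follows \cite[Section 2]{BBFS}.

\begin{lemma}\label{L:order}
\begin{enumerate}
\item $Y<Y'$ if and only if $q_Y(Y',y)=0$. The relation is a total order, opposite to the order of $\bY(y,x)$.
\item If $Y<Y'$, $w\in G$ and $|q_{Y'}(x,w)|>K$, then $q_Y(w,y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) One of $|q_Y(x,Y')|$ and $|q_Y(y,Y')|$ exceeds $K$. In the first case (Q2) gives $q_{Y'}(x,Y)=0$. Then $|q_{Y'}(y,Y)|>2K$, and (Q2) gives $q_Y(y,Y')=0$. In the second case, symmetrically, $q_{Y'}(y,Y)=0$ and $q_Y(x,Y')=0$. Since $q_Y(x,y)$ and $q_{Y'}(x,y)$ are non-zero, this proves everything except transitivity. If $Y<Y'<Y''$ then $q_{Y'}(Y,Y'')=q_{Y'}(x,y)$. So $q_{Y''}(Y,Y')=0$ by (Q2), and $q_{Y''}(x,Y)=q_{Y''}(x,Y')=0$.

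(b) We have $|q_{Y'}(Y,w)|=|q_{Y'}(x,w)|>K$, so $q_Y(w,Y')=0$ by (Q2). Also $q_Y(Y',y)=0$ by (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:quasi}]
Put $\ell(q)=1$ for $q\in\Lambda_i$ with $|q|\leq2K$. From each remaining pair $\pm q$ choose one vector $q$, introduce a letter $z_q$, and put $\ell(q)=qz_q$ and $\ell(-q)=\ell(q)^{-1}$. Let $Z$ be the set of these letters. Then $d(\ell(q),q)\leq2K$ for every $q$. Define
\[
W(x,y)=\prod_{Y\in\bY(x,y)}\ell(q_Y(x,y)),\qquad\Phi(g)=W(1,g),
\]
where the product is taken in increasing order. Then $W(gx,gy)=W(x,y)$ and $W(y,x)=W(x,y)^{-1}$. Parts (a) and (b) follow from (Q4).

To bound the defect, fix $x,y,w\in G$. Let $l_Y(x)$, $l_Y(y)$, $l_Y(w)$ be the vectors from $m_Y(x)$, $m_Y(y)$, $m_Y(w)$ to the coordinatewise median of these three points. Then
\[
q_Y(x,y)=l_Y(x)-l_Y(y),\qquad|q_Y(x,y)|=|l_Y(x)|+|l_Y(y)|,
\]
and likewise for the other two pairs. The cosets with $|l_Y(x)|>2K$ belong to both $\bY(x,y)$ and $\bY(x,w)$, and have the same order in both. Let $U_x$ be the ordered product of the $\ell(l_Y(x))$ over these cosets. Define $U_y$ and $U_w$ in the same way.

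If $Y<Y'$ in $\bY(x,y)$ and $|l_{Y'}(x)|>2K$, then $l_Y(y)=0$ by Lemma \ref{L:order}(b). Therefore
\[
U_xU_y^{-1}=\prod_{Y\in\bY(x,y)}\ell(l_Y(x))\,\ell(-l_Y(y)).
\]
The factor indexed by $Y$ is within $6K$ of $\ell(q_Y(x,y))$. It equals $\ell(q_Y(x,y))$ unless both $l_Y(x)$ and $l_Y(y)$ are non-zero, and there are at most two such cosets. Indeed, given $Y<Y'<Y''$, one of $|q_{Y'}(x,w)|$ and $|q_{Y'}(y,w)|$ exceeds $K$, and then Lemma \ref{L:order}(b) gives $l_Y(y)=0$ or $l_{Y''}(x)=0$.

Hence $d(W(x,y),U_xU_y^{-1})\leq12K$, and likewise for the other pairs. Consequently $d(W(x,y)W(y,w),W(x,w))\leq36K$. Taking $(x,y,w)=(1,g,gh)$ shows that $\Phi$ has defect at most $36K$.

Let $g$ be as in (c), so that $gY\neq Y$ for all $Y\in\bY$. By (Q3) there is $M\geq K$ with $|q_Y(1,g)|\leq M$ for all $Y$. Fix $Y$. The sequence $m\mapsto q_Y(1,g^m)$ has steps of size at most $M$. By (Q2), for each $m$ either $|q_Y(g^m,gY)|\leq K$ or $q_{gY}(g^m,Y)=0$. In the second case $q_Y(g^{m-1},g^{-1}Y)=0$, so $|q_Y(g^m,g^{-1}Y)|\leq M$. The sequence therefore lies in the union of two balls of radius $M$. It follows that $|q_Y(1,g^m)|\leq5M$ for all $Y$ and $m$.

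Consider the endomorphism of $\Gamma$ which sends $z_q$ to $q^{-1}$ for $|q|\leq5M$ and fixes all other generators. It is bounded on the generators, hence Lipschitz. It kills $\ell(q)$ whenever $|q|\leq5M$, so it kills every $\Phi(g^m)$.
\end{proof}

\section{The retraction theorem}\label{S:main}

\noindent\textbf{Running assumptions:}
$G$ has the word norm associated with a possibly infinite set $S$. We fix a scaling set $T$, a scaling sequence $\bd$ in $T$, and a non-principal ultrafilter $\omega$.

\begin{defn}
A family $(H_i)_{i\in I}$ of finitely generated subgroups is \textbf{admissible} if every $[H_i,H_i]$ is bounded in $G$, and every finite subfamily is hyperbolically embedded in $(G,X)$ for some $X\supseteq S$.
\end{defn}

If $S$ is finite then $X\supseteq S$ can always be arranged \cite[Corollary 4.27]{DGO}. For an admissible family put $V_i=V_{H_i}$ and $\cF=\hast_{i\in I}V_i$. The maps of Paragraph \ref{par:VH} combine to a $1$-Lipschitz homomorphism
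\[
j\colon\cF\to\tC(G,T).
\]

\begin{theorem}\label{T:main}
Let $(H_i)_{i\in I}$ be admissible.
\begin{enumerate}
\item There is a $1$-Lipschitz homomorphism $\bar p\colon\tC(G,T)\to\cF$ such that $\bar p\circ j=\operatorname{id}$ and $\ker\rho\subseteq\ker\bar p$. In particular, $j$ is an isometric embedding and $\rho\circ j$ is injective.
\item If every element of $G$ has a positive power conjugate into some $H_i$, then $j$ is an isometric isomorphism.
\item The seminorm $\tau$ on each $V_i$ is a norm.
\item If at least two of the $V_i$ are non-zero, then $\rho$ is not a topological embedding.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Define a homomorphism $p\colon\cU(G)\to\cF$ by
\[
p(\bar g(r))=
\begin{cases}
\frac rk\,\dot h\in V_i&\text{if $g^k$ is conjugate to $h\in H_i$, $k\geq1$},\\
1&\text{if there are no such $k,i,h$.}
\end{cases}
\]
This is unambiguous. For $g$ of finite order the value is always trivial. For $g$ of infinite order we use almost malnormality: if $uH_iu^{-1}\cap H_{i'}$ is infinite then $i=i'$ and $u\in H_i$ \cite[Proposition 4.33]{DGO}. Since $\tau(h)/k=\tau(g)\leq\|g\|$, the homomorphism $p$ exists and is $1$-Lipschitz.

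Put $e=\rho\circ\hat\pi$. We claim that
\begin{equation}\label{E:ker}
\ker e\subseteq\ker p.
\end{equation}
Fix a finite $J\subseteq I$, and let $\Phi\colon G\to\Gamma$ be given by Proposition \ref{P:quasi} for $(H_i)_{i\in J}$. Let $D$ be its defect. As $\Phi$ is trivial on $S$, it induces a Lipschitz homomorphism $\Phi_*\colon\Cone_\omega(G,\bd)\to\Gamma_\omega$. The inequality $d(\Phi(g^{km}),\Phi(g^k)^m)\leq D|m|$ gives
\[
d\bigl(\Phi_*(g\{r\}),\,\Phi(g^k)\{r/k\}\bigr)\leq D|r|/k
\]
for every $k\geq1$. Hence $\Phi_*(g\{r\})\in\cL$, and $\Phi_*\circ e$ takes values in $\cA$.

The identity maps $\Lambda_i^\RR\to V_i$ induce a Lipschitz homomorphism $\iota\colon\hast_{i\in J}\Lambda_i^\RR\to\cF_J$. With $f_\lambda$ as in Corollary \ref{C:cutoff}, consider the continuous homomorphisms
\[
p_\lambda=\iota\circ f_\lambda\circ\Phi_*\circ e\colon\ \cU(G)\to\cF_J.
\]
By Corollary \ref{C:cutoff}(a), $\|p_\lambda(\bar g(r))\|\leq C|r|\,\|g\|$ with $C$ independent of $\lambda$, $g$ and $r$. By Paragraph \ref{par:free}, \emph{all the $p_\lambda$ are $C$-Lipschitz}.

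We now evaluate them on a generator $\bar g(r)$. Put $x=\Phi_*(g\{r\})$. Suppose that $g^k$ is conjugate to $h\in H_i$ with $i\in J$. Then $g\{r\}=h\{r/k\}$, so $x=\frac rk\dot h$ by Proposition \ref{P:quasi}(b), and $f_\lambda(x)=x$.

Suppose instead that no positive power of $g$ is conjugate into an $H_i$ with $i\in J$. Proposition \ref{P:quasi}(c) gives an endomorphism of $\Gamma_\omega$ which kills $x$ and fixes each $\Lambda_i^\RR$, $i\in J$, pointwise. So $x$ is trivial or lies outside these subspaces. Either way $f_\lambda(x)=1$ for large $\lambda$.

In both cases $p_\lambda(\bar g(r))=r_Jp(\bar g(r))$ for large $\lambda$. The $\bar g(r)$ generate a dense subgroup and the $p_\lambda$ are uniformly Lipschitz. Hence $p_\lambda\to r_J\circ p$ pointwise on all of $\cU(G)$. If $e(u)=1$ then $p_\lambda(u)=1$ for all $\lambda$, so $r_Jp(u)=1$. This holds for every finite $J$, so $p(u)=1$. This proves \eqref{E:ker}.

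In particular $\ker\hat\pi\subseteq\ker p$, so $p=\bar p\circ\hat\pi$ for a homomorphism $\bar p$ with $\ker\rho\subseteq\ker\bar p$. It is $1$-Lipschitz because $\hat\pi$ is a metric quotient. The composite $\bar p\circ j$ fixes every $r\dot h$, so it is the identity.

(b) The image of $j$ is complete by (a). It contains every $g[r]$, and these generate a dense subgroup by (C2).

(c) Take $J=\{i\}$ above. The Lipschitz homomorphism $\Phi_*\circ\rho\circ j_{H_i}$ is the identity map $V_i\to\Lambda_i^\RR$. So $\tau$ dominates a positive multiple of the $\ell^1$-norm.

(d) Choose $\theta\in H_1$ and $\eta\in H_2$ with $\dot\theta,\dot\eta\neq0$, and take $J=\{1,2\}$. The map $a_2\circ\Phi\colon G\to\Lambda_2^\RR$ has bounded defect. Its homogenisation $\phi(g)=\lim a_2\Phi(g^n)/n$ is therefore homogeneous, conjugation-invariant and of bounded defect. It vanishes on $H_1$, and $\phi(\eta)=\dot\eta$.

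Fix $m$ such that $m|\dot\eta|$ exceeds the defect of $\phi$, and put $g_k=\theta^k\eta^m$. Then $\phi(g_k)\neq0$, so no positive power of $g_k$ is conjugate into $H_1$. Let
\[
y_k=g_k[1/k]\cdot\theta^k[-1/k].
\]
We have $r_{\{1\}}\bar p(y_k)=-\dot\theta$, so $\|y_k\|\geq\tau(\theta)>0$. On the other hand, \eqref{E:prod} gives $\|\rho(y_k)\|\leq\|\eta^m\|/k\to0$.
\end{proof}

\section{Examples: Hyperbolic groups and their generalisations}\label{S:examples}

\begin{void}\label{par:BF}
Suppose that $G$ acts acylindrically and non-elementarily on a hyperbolic space. Each loxodromic element $g$ lies in a unique maximal virtually cyclic subgroup $E(g)$ \cite[Lemma 6.5]{DGO}. By \cite[Propositions 2 and 6]{BF} there are loxodromic elements $g_1,g_2,\dots$ such that, for $k,l\neq0$, the powers $g_i^k$ and $g_{i'}^l$ are conjugate only if $i=i'$ and $k=l$. Thus the $E(g_i)$ are pairwise non-conjugate, and none maps onto the infinite dihedral group. In particular, $V_{E(g_i)}\cong\RR$.
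\end{void}

\begin{proof}[Proof of Theorem \ref{T:acyl}]
Every finite subfamily of the $E(g_i)$ is hyperbolically embedded \cite[Theorem 6.8]{DGO}. By Lemma \ref{L:poly} the family is admissible. All normed lines are isometric, so $\cF\cong\UU$ by Theorem \ref{T:main}(c). Apply Theorem \ref{T:main}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hyp}]
Let $g$ have infinite order and not be conjugate into any $P_i$. By \cite[Theorem 4.3 and Corollary 1.7]{O1}, it lies in a unique maximal virtually cyclic subgroup $E(g)$, and $G$ remains relatively hyperbolic when $E(g)$ is added to the peripheral family. If $E(g')$ is not conjugate to $E(g)$ then $g'$ is not conjugate into $E(g)$, so this can be repeated.

Take the family consisting of $P_1,\dots,P_n$ and one $E(g)$ from each conjugacy class. It is admissible by Lemma \ref{L:poly}, because peripheral families are hyperbolically embedded \cite[Proposition 4.28]{DGO}. It satisfies the hypothesis of Theorem \ref{T:main}(b), so $j$ is an isometric isomorphism.

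Each $V_{E(g)}$ has dimension zero or one. The action of $G$ on its relative Cayley graph is non-elementary and acylindrical; see \cite[Proposition 5.2]{O2}. By Paragraph \ref{par:BF}, infinitely many of the $V_{E(g)}$ are lines. As $G$ is countable, their completed free product is $\UU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:free}]
Finitely many elements of $\Theta$ lie in $F(A_0)$ for some finite $A_0\subseteq A$. As in the previous proof, the cyclic groups they generate are hyperbolically embedded in $(F(A_0),A_0)$. The corresponding graph $\Delta$ for $(F(A),A)$ is a tree of copies of the one for $(F(A_0),A_0)$, joined by separating edges. So these groups are also hyperbolically embedded in $(F(A),A)$.

Thus $(\langle\theta\rangle)_{\theta\in\Theta}$ is admissible, and every element is conjugate into one of its members. The map $\hat\xi_\Theta$ sends $r$ in the factor indexed by $\theta$ to $\theta[r]$, so it equals $j$. Apply Theorem \ref{T:main}(b).
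\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rho}]
The maps $j$ commute with restriction to smaller scaling sets. So (a) follows from Theorem \ref{T:main}(a),(b). The first assertion of (b) is Theorem \ref{T:main}(d). If $\rho$ had closed image for a group in Theorem \ref{T:hyp}, it would be a continuous isomorphism of Polish groups onto that image. It would then be a homeomorphism by the open mapping theorem, a contradiction.
\end{proof}

\section{Example: A group which depends on scaling}\label{S:counter}

Let $F$ be free on $a,b,x,s$, and write $[g,h]=ghg^{-1}h^{-1}$. For $i\geq1$ put
\[
n_i=2^{3^i},\qquad c_n=[b^n,a^n],\qquad
R_i=\Bigl(\prod_{e=6i+1}^{6i+6}xa^exa^{-e}\Bigr)c_{n_i}.
\]
Define
\[
G=\langle a,b,x,s\mid R_i=1\rangle,\qquad
\tilde G=\langle a,b,x,s\mid R_i\text{ is central},\ R_i^2=1\rangle,
\]
with the word norms associated with $\{a,b,x,s\}$. Let $z_i\in\tilde G$ be the image of $R_i$. The $z_i$ generate the kernel of the metric quotient $\tilde G\to G$.

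Each $R_i$ is cyclically reduced and has twelve letters $x$ and no letter $x^{-1}$. Call the words between cyclically consecutive letters $x$ its \textbf{gaps}. All the gaps of all the $R_i$ are distinct.

\begin{void}[Pictures]
A \textbf{picture} for words $w_1,\dots,w_k$ consists of disjoint discs in the oriented sphere, with $w_l$ written around the $l$-th disc, and disjoint arcs outside the discs which pair each letter with an inverse letter. We use van Kampen's lemma in its dual form: a picture exists if and only if a product of conjugates of $w_1,\dots,w_k$ is freely trivial. Both conditions say that a sphere with $k$ holes maps to a wedge of circles with these boundary words. The arcs come from the preimages of the midpoints of the circles.
\end{void}

\begin{lemma}\label{L:count}
Let each of $v_1,\dots,v_N$ be a letter or a non-empty cyclically reduced word without $x^{\pm1}$. Suppose that a product of conjugates of $v_1,\dots,v_N$ and of some relators $R_i^{\pm1}$ is trivial in $F$. Then there is such a relation with at most $N$ relators, in which each $R_i$ has the same exponent sum as before.
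\end{lemma}

\begin{proof}
Among the relations with these exponent sums take one with the least number $M$ of relators, and take a picture for it. No arc joins a letter of a disc $R_i$ to the corresponding letter of a disc $R_i^{-1}$. Otherwise the two discs could be merged along the arc into a disc with freely trivial label, giving a relation with $M-2$ relators.

Regard a connected component of the picture as a plane graph whose vertices are its discs. It has no face of degree one, since the labels are cyclically reduced. As long as two distinct edges bound a face of degree two, merge them. The final graph is a single edge or has only faces of degree at least three. By Euler's formula it has at most three times as many edges as vertices.

Each of its edges is a band of parallel arcs, pairing a cyclic subword $u$ of a label with a cyclic subword $u^{-1}$ of a label. If $u$ contained two letters $x^{\pm1}$, both labels would be relators and $u$ would contain $(xtx)^{\pm1}$ for a gap $t$. Since the gaps are distinct, the band would contain an arc of the excluded kind. So every relator vertex has degree at least $12$. Summing over the components gives $12M\leq6(M+N)$.
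\end{proof}

\begin{lemma}\label{L:norms}
\begin{enumerate}
\item In $G$ we have $\|c_{n_i}\|\leq12$ and $\|c_{n_i^2}\|\geq(2n_i^2-5)/7$.
\item If $z\in\tilde G$ is a product of distinct $z_k$ with largest index $i$, then $\frac27n_i\leq\|z\|\leq7n_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting the letters $x$ from $R_i$ gives $c_{n_i}$. So $d(R_i,c_{n_i})\leq12$ and $\|R_i\|\leq2n_i+12\leq\frac72n_i$ in $F$. Both upper bounds follow.

For the lower bounds, give the unit quaternions the conjugation-invariant norm $\nu(u)=|u-1|$. It satisfies $\nu([u,v])=|uv-vu|\leq2\nu(u)\nu(v)$. For $m\geq1$ define a homomorphism $\varphi$ on $F$ by
\[
\varphi(a)=e^{\pi\mathbf i/2m},\qquad\varphi(b)=e^{\pi\mathbf j/2m},\qquad\varphi(x)=\varphi(s)=1.
\]
The image of a letter has norm at most $2/m$, and $\varphi(R_k)=\varphi(c_{n_k})$. Moreover,
\[
\varphi(c_m)=-1,\qquad\varphi(c_n)=1\ \text{ if }2m\mid n,\qquad\nu(\varphi(c_n))\leq\tfrac5m\ \text{ if }n^2\leq m.
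\]

(a) Take $m=n_i^2$. For every $k$, either $n_k^2\leq m$ or $2m\mid n_k$. Let $N$ be the norm of $c_m$ in $G$. By Lemma \ref{L:count}, $c_m$ is a product in $F$ of conjugates of $N$ letters and at most $N+1$ relators. Applying $\nu\circ\varphi$ gives $2\leq(2N+5(N+1))/m$.

(b) Take $m=n_i$ and $N=\|z\|$. There is a relation in $F$ among conjugates of $N$ letters and of relators, in which $R_i$ has odd exponent sum. By Lemma \ref{L:count} we may assume that it has at most $N$ relators. The conjugates of $R_i^{\pm1}$ map to the central element $-1$, and there is an odd number of them. Every other relator has image of norm at most $5/m$. Hence $2\leq7N/m$.
\end{proof}

\begin{lemma}\label{L:centre}
Every ultrafilter cone of $G$ has trivial centre.
\end{lemma}

\begin{proof}
It suffices to find, for each $g\in G$ of norm $N\geq1$, an element $h$ with $\|h\|\leq3N$ and $\|[g,h]\|\geq(N-36)/37$.

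Add a free generator $y$, and consider $G\ast\langle y\rangle$ with its word norm. We first show that $\|[g,y^N]\|\geq N$. If not, there is a picture for $wy^Nw^{-1}y^{-N}$, where $w$ represents $g$, together with some relators and fewer than $N$ letters. The relators do not involve $y$, so some arc joins a letter of $y^N$ to a letter of $y^{-N}$. One side of this arc is a picture for a word $y^kw^{-1}y^{-l}$ and some of the other discs. Killing $y$ gives $\|g\|<N$, a contradiction.

Now write $G=G_0\ast\langle s\rangle$, where $G_0=\langle a,b,x\rangle$. The exponent sum of $a$ shows that $a\neq1$. Choose $m\geq2$ such that $s^{\pm m}$ are not syllables of the normal form of $g$. Put $\theta=s^mas^{-m-1}a$, so that $\|\theta\|\leq3$. Define $\Psi\colon G\to G\ast\langle y\rangle$ on normal forms by replacing each syllable $s^{\pm m}$ with $(y\theta^{-1}s^m)^{\pm1}$.

Each syllable moves by at most $4$. When two normal forms are multiplied, cancelling syllables have cancelling images, and at most one other pair of syllables merges. So $\Psi$ is a quasi-homomorphism of defect at most $12$. It fixes the generators, so $\|\Psi(u)\|\leq37\|u\|$ by Paragraph \ref{par:quasi}. Since $\Psi(g)=g$ and $\Psi(\theta^N)=y^N$,
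\[
N\leq\|[g,y^N]\|\leq\|\Psi([g,\theta^N])\|+36\leq37\,\|[g,\theta^N]\|+36.
\]
Take $h=\theta^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}]
Let $T=\{n_i:i\geq1\}$.

(a) The commutator of $b[1]$ and $a[1]$ is represented by $t\mapsto c_{\lfloor t\rfloor}$. By Lemma \ref{L:norms}(a) and (C1), it is non-trivial in $\tC(G,(0,\infty))$ and trivial in $\tC(G,T)$.

(b) Consider the homomorphisms
\[
\tC(\tilde G,T)\to\tC(G,T),\qquad\Cone_\omega(\tilde G,(n_i))\to\Cone_\omega(G,(n_i)).
\]
Both are metric quotients. Indeed, choose a norm preserving set-theoretic section $G\to\tilde G$. For the second map apply it termwise. For the first, use the $1$-Lipschitz homomorphism $\cU(G)\to\cU(\tilde G)$ which it induces, together with (C2).

An element of either kernel is represented by a sequence whose $i$-th term has norm $O(n_i)$ and lies within $o(n_i)$ of $\langle z_1,z_2,\dots\rangle$. For the second map these estimates are taken along $\omega$. By Lemma \ref{L:norms}(b), since $n_{i+1}/n_i\to\infty$, the $i$-th term lies within $o(n_i)$ of $1$ or of $z_i$. Hence every non-trivial element of either kernel has norm at least $2/7$. Both kernels are non-trivial, since they contain the class of $(c_{n_i})$ and $d(c_{n_i},z_i)\leq12$. The second kernel has order two.

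An open epimorphism of topological groups with discrete kernel is a covering map. Both total spaces are path connected: the first by (C1), and the second as an asymptotic cone of a connected graph. A path from $1$ to another element of the kernel projects to an essential loop.

(c) By Lemma \ref{L:centre}, the centre of any $\Cone_\omega(\tilde G,\bd)$ is the kernel of its map onto $\Cone_\omega(G,\bd)$. For $d_i=n_i$ we have seen that it has order two. For $d_i=n_i^2$ it is trivial. Indeed, by Lemma \ref{L:norms}(b), a product of $z_k$'s of norm $O(n_i^2)$ involves no index $k>i$ when $i$ is large, so its norm is at most $7n_i=o(d_i)$.

Pushing $\omega$ forward along $i\mapsto n_i$ and along $i\mapsto n_i^2$ realises these two groups as cones for the scaling sequence $d_n=n$.
\end{proof}

\appendix

\section{Proofs for Section \ref{S:prelim}}\label{A:poly}

\begin{proof}[Proof of Lemma \ref{L:poly}]
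Let $H$ be virtually polycyclic, with a finite generating set $S$. The associated word norm dominates a multiple of any other conjugation-invariant norm, so it suffices to treat this one. By the ascending chain condition there is a maximal bounded normal subgroup $B$. Bounded subgroups of $H/B$ have bounded preimages. So we may assume that $H$ has no non-trivial bounded normal subgroup, and we must show that $H$ is abelian.

Let $P$ be a polycyclic normal subgroup of finite index and $N$ its Fitting subgroup. Then $N$ is finitely generated, nilpotent and normal in $H$, and it contains its centraliser in $P$. The commutator subgroup of a finitely generated nilpotent group is bounded \cite[Theorem 5.H]{BGKM}, so $N$ is abelian. Therefore every element of $[H,N]$ has the form $\prod_{s\in S}[s,u_s]$ with $u_s\in N$, and has norm at most $2|S|$. So $N$ is central, and $N=P$. By Schur's theorem $[H,H]$ is finite, hence trivial.
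\end{proof}

\section{Proofs for Section \ref{S:cut}}\label{A:cut}

\begin{proof}[Proof of Lemma \ref{L:cut}]
In a right-angled Artin group, the norm of any word $W$ is the least number of letters whose deletion leaves a word representing $1$ \cite[Theorem 1.B and Proposition 2.A]{BGKM}. This applies to $\Gamma$, after retracting onto the factors which occur in $W$. Choose $\|W\|$ such letters and call them \textbf{deleted}.

A non-empty word representing $1$ in a free product has a syllable representing $1$. Removing such syllables one at a time, we obtain a non-crossing partition of the undeleted letters into \textbf{blocks}. Each block lies in one factor and has trivial product. Place the letters in order on a circle. The convex hulls of the blocks are then pairwise disjoint.

The \textbf{type} of a block is the set of $l$ such that it meets $W_l$. A block is \textbf{long} if its type has at least two elements, and \textbf{short} otherwise. Two distinct blocks are separated by a chord. If $W_l$ meets both, then the arc it spans contains an end of this chord. So a type with at least three elements belongs to only one block.

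Let $\sigma$ be the type of a long block. For $l\in\sigma$, let $I_{\sigma,l}$ be the smallest interval of $W_l$ containing all letters of $W_l$ which lie in blocks of type $\sigma$. Let $D_\sigma$ be the convex hull of the arcs spanned by these intervals. It is bounded by the arcs and by chords joining consecutive arcs. The two ends of each such chord lie in one block of type $\sigma$. This is clear if $|\sigma|\geq3$. If $|\sigma|=2$, two distinct blocks containing the ends would cross.

Consequently, the hull of a block of any other type misses these chords. So it lies inside $D_\sigma$ or is disjoint from it. If it lies inside, the block is short. For $|\sigma|=2$ this holds because its type is a proper subset of $\sigma$. For $|\sigma|\geq3$, one of its letters lies between two consecutive letters of the block of type $\sigma$ in the same $W_l$, and then all its letters do.

Thus each $D_\sigma$ contains every block that it meets. For distinct types, each of the regions $D_\sigma$ and $D_{\sigma'}$ misses the chords of the other, so they are disjoint.

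Cut $W_l$ into the intervals $I_{\sigma,l}$ and the maximal intervals left over. There are at most $2^k$ in all. A block meeting a leftover interval is short and misses every $D_\sigma$. It cannot have letters on both sides of an $I_{\sigma,l}$, since it would cross a block of type $\sigma$. So it is contained in that leftover interval.

Take as parts the sets $P_\sigma=\{I_{\sigma,l}:l\in\sigma\}$ and the single leftover intervals. This partition is non-crossing because the $D_\sigma$ are disjoint. Let $c(P)$ be the number of deleted letters in $P$. The other letters of $P$ form a union of blocks, so their product is trivial. This gives (a) for the parts with at most two intervals.

Finally, let $|\sigma|\geq3$ and let $B$ be the block of type $\sigma$. Let $v_l$ be the product of the letters of $B$ in $W_l$. The $v_l$ lie in one factor and have trivial product. Every other block in $P_\sigma$ lies between two consecutive letters of $B$ within one $I_{\sigma,l}$. So $I_{\sigma,l}$ represents $v_l$ once its deleted letters are removed. This gives (b).
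\end{proof}

\begin{thebibliography}{99}

\bibitem{BBFS} M.~Bestvina, K.~Bromberg, K.~Fujiwara and A.~Sisto, \emph{Acylindrical actions on projection complexes}, Enseign. Math. 65 (2019), 1--32; arXiv:1711.08722.

\bibitem{BF} M.~Bestvina and K.~Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002), 69--89.

\bibitem{BGKM} M.~Brandenbursky, \'S.~R.~Gal, J.~K\k{e}dra and M.~Marcinkowski, \emph{The cancellation norm and the geometry of bi-invariant word metrics}, Glasg. Math. J. 58 (2016), 153--176. Numbering as in arXiv:1310.2921.

\bibitem{CZ} D.~Calegari and D.~Zhuang, \emph{Stable $W$-length}, Contemp. Math. 560 (2011), 145--169.

\bibitem{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no.~1156.

\bibitem{HO} M.~Hull and D.~Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. 13 (2013), 2635--2665.

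\bibitem{J} H.~Jaspars, \emph{The stable conjugation-invariant word norm is rational in free groups}, arXiv:2304.03618.

\bibitem{KL} J.~K\k{e}dra and A.~Libman, \emph{Directional asymptotic cones of groups equipped with bi-invariant metrics}, arXiv:2207.12704.

\bibitem{KLN} J.~K\k{e}dra, A.~Libman and Z.~Nie, \emph{Torsion in asymptotic cones of free groups}, arXiv:2608.10854.

\bibitem{OOS} A.~Olshanskii, D.~Osin and M.~Sapir, \emph{Lacunary hyperbolic groups}, Geom. Topol. 13 (2009), 2051--2140.

\bibitem{O1} D.~Osin, \emph{Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. 16 (2006), 99--118.

\bibitem{O2} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem{R} P.~Rolli, \emph{Quasi-morphisms on free groups}, arXiv:0911.4234.

\bibitem{TV} S.~Thomas and B.~Velickovic, \emph{Asymptotic cones of finitely generated groups}, Bull. London Math. Soc. 32 (2000), 203--208.

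\end{thebibliography}

\end{document}
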